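\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Vbb}{V^{\mathrm{bb}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bf Bang-bang densities for the Neumann traces of Dirichlet eigenfunctions:
no-gap theorems without quantum ergodicity, and a domain with a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maximizing, over bounded boundary densities with given mean, the smallest weighted Neumann energy of the Dirichlet eigenfunctions of a domain. Privat, Tr\'elat and Zuazua proved that the optimal value does not change when only {\it bang-bang} densities are allowed, provided that the normalized traces are uniformly bounded and quantum uniquely ergodic.

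We first remove the boundedness assumption from their theorem, and show that ergodicity can be traded for compactness. We then prove, with no assumption on the eigenfunctions, that there is no gap in any convex polygon as long as a Rellich density is admissible. This settles the question for all triangles and all regular polygons. Ellipses, convex sectors and domains of revolution are settled for their separated eigenbases. In the other direction, we construct a smooth planar domain with a gap. Finally, we show that the analogous internal problem has no gap in any bounded open set.
\end{abstract}

\noindent\textbf{Keywords:} boundary observability, optimal design, relaxation, Rellich identity, semiclassical measures, polygonal billiards.

\medskip
\noindent\textbf{AMS classification:} 35P20, 93B07, 58J51, 49J45, 37C83.

\tableofcontents

\section{Introduction}

\subsection{Motivation}

We study what is lost, in a spectral optimal design problem posed on the boundary of a domain, when densities may take only their two extreme values.

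Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain which is convex or of class $\mathcal C^{1,1}$. We write $\sigma$ for the surface measure on $\partial\Omega$ and $\nu$ for the outer normal. Fix a real orthonormal basis $(\phi_j)_{j\geq1}$ of Dirichlet eigenfunctions, $-\Delta\phi_j=\lambda_j\phi_j$, and set
\[
e_j=\frac1{\lambda_j}\Big(\frac{\partial\phi_j}{\partial\nu}\Big)^2,
\qquad
\boxed{J(a)=\inf_{j\geq1}\int_{\partial\Omega}a\,e_j\,d\sigma.}
\]
For $L\in(-1,1)$, let $\mathcal U_L$ be the set of measurable $a:\partial\Omega\to[-1,1]$ such that $\int a\,d\sigma=L\sigma(\partial\Omega)$. Privat, Tr\'elat and Zuazua \cite{PTZ} introduced the two problems
\[
\boxed{V(L)=\max_{a\in\mathcal U_L}J(a)}
\qquad\text{and}\qquad
\boxed{\Vbb(L)=\sup_{b\in\mathcal U_L,\ |b|=1}J(b).}
\]
(Their pointwise bound $M$ is set to $1$, by homogeneity.) Densities with $|b|=1$ a.e.\ are called {\it bang-bang}. They correspond to subsets of $\partial\Omega$, such as the region covered by a sensor. We say that there is a {\it gap} if $\Vbb(L)<V(L)$. Bang-bang densities are weak-star dense in $\mathcal U_L$, but $J$ is only upper semicontinuous, so this does not rule out a gap.

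The basic tool is the Rellich identity: for $u\in H^2\cap H^1_0(\Omega)$, $\lambda\in\R$ and a smooth vector field $X$,
\begin{multline}\label{rellich}
\int_{\partial\Omega}\langle X,\nu\rangle(\partial_\nu u)^2\,d\sigma
=\int_\Omega\Big(2\langle X'\nabla u,\nabla u\rangle+(\lambda u^2-|\nabla u|^2)\operatorname{div}X\Big)\\
+2\int_\Omega\langle X,\nabla u\rangle(\Delta+\lambda)u .
\end{multline}
It gives $2/R(\Omega)\leq\int e_j\,d\sigma\leq C$, where $R(\Omega)$ is the circumradius. By \cite[Theorem 1]{PTZ},
\begin{equation}\label{upper}
V(L)\leq\frac{2L\sigma(\partial\Omega)}{n|\Omega|},
\end{equation}
and equality is achieved by any {\it Rellich density} $\frac{L\sigma(\partial\Omega)}{n|\Omega|}\langle x-x_0,\nu\rangle$ that belongs to $\mathcal U_L$. There is such a density exactly when $|L|\leq L^c$, where
\[
L^c=\min\Big\{1,\ \frac{n|\Omega|}{\sigma(\partial\Omega)\min_{x_0}\|\langle x-x_0,\nu\rangle\|_{L^\infty(\partial\Omega)}}\Big\}.
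\]

The no-gap theorem \cite[Theorems D and 4]{PTZ} states that $\Vbb=V$ if both of the following properties hold.
\begin{quote}
{\bf (UB)} The sequence $(e_j)$ is bounded in $L^\infty(\partial\Omega)$.

{\bf (QUEB)} The whole sequence $(e_j\sigma)$ converges vaguely to $\frac2{n|\Omega|}\sigma$.
\end{quote}
The same article treats the rectangle, the disk, and angular sectors for $|L|\geq L^c$, with their separated bases. To our knowledge these are the best results so far. Their scope is narrow, since we know of no domain satisfying (QUEB).\footnote{The disk is proposed in \cite{PTZ}. For its usual real basis, however, $e_j=\frac2\pi\cos^2\vartheta$ for infinitely many $j$. The disk is covered by Proposition \ref{separated} below.} This raises two questions: does the absence of a gap require equidistribution, and can a gap occur at all?

\subsection{Statement of the results}

Let $\Q$ be the set of vague limits of subsequences of $(e_j\sigma)$. The next two properties are weaker than (UB) and (QUEB) respectively. In each of them, $U$ is some relatively open subset of $\partial\Omega$ of full measure.
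\begin{quote}
{\bf (UI)} The sequence $(e_j)$ is uniformly integrable on every compact $K\subset U$.

{\bf (C)} For every compact $K\subset U$, the set $\{\mu|_K:\mu\in\Q\}$ is relatively compact for the total variation norm.
\end{quote}

\begin{mainthm}[no-gap]\label{thA}
One has $\Vbb(L)=V(L)$
\begin{itemize}
\item for every $L$, under {\rm(QUEB)} alone;
\item for every $L$, under {\rm(C)} and {\rm(UI)};
\item for $|L|\leq L^c$, under {\rm(C)} alone.
\end{itemize}
\end{mainthm}

Our main positive result makes no assumption on the eigenfunctions, and none on the angles.

\begin{mainthm}[polygons]\label{thB}
Let $\Omega\subset\R^2$ be a convex polygon. For every eigenbasis and every $|L|\leq L^c$,
\[
\Vbb(L)=V(L)=\frac{L\sigma(\partial\Omega)}{|\Omega|}.
\]
This covers all $L\in(-1,1)$ if $\Omega$ has an inscribed circle tangent to all its sides, in particular if $\Omega$ is a triangle or a regular polygon.
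\end{mainthm}

We also obtain $\Vbb=V$ for ellipses, convex sectors and domains of revolution in any dimension (Proposition \ref{separated}). This includes the range $|L|<L^c$ for sectors, left open in \cite[Proposition 6]{PTZ}. Some restriction on $\Omega$ is nevertheless necessary.

\begin{mainthm}[a gap]\label{thC}
For every $\eps\in(0,1)$ there is a bounded simply connected domain $\Omega\subset\R^2$ with $\mathcal C^\infty$ boundary such that, for every eigenbasis and every $L\in(0,1-\eps]$,
\[
\Vbb(L)\leq0<\frac{2L}{R(\Omega)}\leq V(L).
\]
\end{mainthm}

\subsection{Structure of the article}

Section \ref{sec:crit} reduces the no-gap property to a condition on $\Q$ and proves Theorem \ref{thA}. In Section \ref{sec:poly} we verify this condition for polygons. Section \ref{sec:gap}, which is independent of these two, contains the proof of Theorem \ref{thC}. Section \ref{sec:concl} deals with internal observation and open problems. The separable geometries are treated in the appendix.

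\section{Solving the bang-bang problem under an oscillation property}\label{sec:crit}

\subsection{A no-gap criterion}

The following property asks for oscillating functions that the limit measures hardly detect.
\begin{quote}
{\bf Oscillation property (O).} For every continuous $g:\partial\Omega\to[0,1]$ and every $\eta>0$, there are continuous functions $f_N$ with $|f_N|\leq g$, tending to $0$ weak-star in $L^\infty(\sigma)$, such that
\[
\liminf_{N\to\infty}\int f_N^2\,d\sigma\geq\frac14\int g^2\,d\sigma,
\qquad
\limsup_{N\to\infty}\ \sup_{\mu\in\Q}\Big|\int f_N\,d\mu\Big|\leq\eta .
\]
\end{quote}
We put $e_0=1$.

\begin{theorem}\label{criterion}
Assume {\rm(O)}.
\begin{enumerate}
\item[(i)] Let $a:\partial\Omega\to[-1,1]$ be continuous, or merely measurable if {\rm(UI)} holds. Then
\[
\inf_{|b|=1}\ \sup_{j\geq0}\Big|\int(b-a)e_j\,d\sigma\Big|=0 .
\]
\item[(ii)] One has $\Vbb(L)=V(L)=\frac{2L\sigma(\partial\Omega)}{n|\Omega|}$ for $|L|\leq L^c$.
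\item[(iii)] If {\rm(UI)} or {\rm(QUEB)} holds, then $\Vbb(L)=V(L)$ for every $L$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{CO}
Property {\rm(C)} implies property {\rm(O)}.
\end{proposition}

Theorem \ref{thA} follows from these two statements, since $\Q$ is a single point under (QUEB). The next application is proved in Appendix \ref{app}.

\begin{proposition}\label{separated}
One has $\Vbb(L)=V(L)$ for every $L$ in the following cases:
\begin{itemize}
\item $\Omega$ is a disk, an ellipse or a convex circular sector, with the basis given by separation of variables;
\item $\Omega\subset\R^n$ is invariant under the rotations of the $(x_1,x_2)$-plane, and the basis consists of invariant functions and of pairs $F\cos l\vartheta$, $F\sin l\vartheta$, where $F$ is invariant and $\vartheta$ is the polar angle.
\end{itemize}
\end{proposition}

\subsection{Comments on the method}

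As in \cite{PTZ16,PTZ}, we modify a density repeatedly and treat low and high frequencies separately. There, each modification has small support, and its effect on the intermediate frequencies is controlled by a bound such as (UB). Here each modification has small amplitude, so the $L^1$ bound on $e_j$ suffices. This is a gliding hump argument, of the kind used for Lyapunov-type theorems and narrow operators with values in sequence spaces \cite{KS,KMMMP}.

The proof of (i) uses no geometry. It applies to any compact metric space with a finite Borel measure $\sigma$, and to any nonnegative sequence $(e_j)$ bounded in $L^1(\sigma)$.

\subsection{Proofs of Theorem \ref{criterion} and Proposition \ref{CO}}

\paragraph{Proof of (i).}
Let $g:\partial\Omega\to[0,1]$ be continuous, or measurable if (UI) holds. Let $\eta>0$ and let $\mathcal H\subset L^1(\sigma)$ be finite. We claim that there is a function $f$, continuous if $g$ is, such that $|f|\leq g$ and
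\begin{equation}\label{step}
\int f^2\geq\frac14\int g^2-\eta,\qquad
\max_{h\in\mathcal H}\Big|\int fh\Big|\leq\eta,\qquad
\limsup_{j\to\infty}\Big|\int fe_j\Big|\leq\eta .
\end{equation}
For continuous $g$, this follows from (O). For measurable $g$, Lusin's theorem gives a compact $K\subset U$ with $\sigma(\partial\Omega\setminus K)\leq\eta$ such that $g|_K$ is continuous. By (UI), $K$ has a compact neighborhood $K'\subset U$ such that the integrals over $K'\setminus K$ of all $e_j$, $j\geq0$, and of all $|h|$, $h\in\mathcal H$, are at most $\eta/4$. Extend $g|_K$ to a continuous $[0,1]$-valued function supported in $K'$, apply the continuous case with $\eta/4$, and multiply the result by $\mathbf 1_K$. This proves the claim.

Fix $\eps\in(0,1/2]$ and set $a_0=a$, $j_0=0$. Given $a_k$ and $j_k$, let $f_k$ satisfy \eqref{step} with
\[
g=1-a_k^2,\qquad\eta=2^{-k-1},\qquad\mathcal H=\{e_0,\dots,e_{j_k},\,a_k,\,f_0,\dots,f_{k-1}\}.
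\]
Choose $j_{k+1}>j_k$ such that $|\int f_ke_j|\leq2^{-k}$ for all $j>j_{k+1}$, and set $a_{k+1}=a_k+\eps f_k$. Since $\eps(1-a_k^2)\leq1-|a_k|$, we have $|a_{k+1}|\leq1$. Moreover,
\[
\|a_{k+1}\|_{L^2}^2\geq\|a_k\|_{L^2}^2+\eps^2\|f_k\|_{L^2}^2-2^{-k}.
\]
Hence $\sum\|f_k\|_{L^2}^2<\infty$, and \eqref{step} gives $1-a_k^2\to0$ in $L^2$. As $\sum_{i<k}|\int f_if_k|<\infty$, the sequence $(a_k)$ converges in $L^2$ to a function $b$, and $|b|=1$ a.e. A given index $j$ lies in at most one interval $(j_k,j_{k+1}]$. By dominated convergence,
\[
\Big|\int(b-a)e_j\Big|\leq\eps\sum_{k\geq0}\Big|\int f_ke_j\Big|\leq\eps\big(2+\|e_j\|_{L^1}\big)\leq C\eps .
\]

\paragraph{Proof of (ii) and (iii).}
If the densities $a_i$ are as in (i) and $\int a_i\to L\sigma(\partial\Omega)$, then
\begin{equation}\label{lower}
\Vbb(L)\geq\limsup_{i\to\infty}J(a_i).
\end{equation}
Indeed, for fixed $\eps\in(0,1)$ and large $i$, the density $(1-\eps)a_i-\eps$ has mean less than $L$. By (i) there is a bang-bang $b$ of mean less than $L$ with $J(b)\geq J(a_i)-C\eps$. Enlarging $\{b=1\}$ until the mean equals $L$ does not decrease $J$.

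The normal $\nu$ is continuous on the full-measure set where it is defined. An admissible Rellich density $a$ therefore agrees a.e.\ with an upper semicontinuous function, which is a decreasing limit of continuous densities $a_i$. Since $J(a_i)\geq J(a)$, (ii) follows from \eqref{lower} and \eqref{upper}.

Now let $a\in\mathcal U_L$ be optimal. Under (UI), take $a_i=a$ in \eqref{lower}. Under (QUEB), take continuous $a_i\in\mathcal U_L$ tending to $a$ a.e., and consider the sets
\[
B_i=\Big\{j\geq1:\int a_ie_j<V(L)-\eps\Big\}.
\]
Each $B_i$ is finite, by (QUEB) and \eqref{upper}, and each $j$ belongs to finitely many of them. After extraction they are pairwise disjoint. Then $J(\frac1N\sum_{i=1}^Na_i)\geq V(L)-\eps-C/N$, and \eqref{lower} concludes the proof. \qed

\paragraph{Proof of Proposition \ref{CO}.}
Let $g\neq0$ and $\eta$ be given. Choose a compact $K\subset U$ whose interior carries more than half of $\int g^2$, and $\mu_1,\dots,\mu_p\in\Q$ whose restrictions form an $\eta/2$-net of $\{\mu|_K:\mu\in\Q\}$. There is a compact $\sigma$-null set $Z$ outside which the singular part of each $\mu_i$ has mass at most $\eta/2$. Take a continuous $g_1$ supported in $K\setminus Z$, with $0\leq g_1\leq g$ and $\int g_1^2\geq\frac12\int g^2$.

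Let $\omega$ be a unit vector with $\sigma\{\nu=\pm\omega\}=0$. By the coarea formula, the image of $\sigma$ under $x\mapsto\langle x,\omega\rangle$ is absolutely continuous. The Riemann--Lebesgue lemma then shows that $f_N=g_1\cos(N\langle x,\omega\rangle)$ satisfies (O). \qed

\section{Solving the bang-bang problem in convex polygons}\label{sec:poly}

\subsection{The oscillation property for polygons}

\begin{theorem}\label{polygon}
Every eigenbasis of a convex polygon satisfies {\rm(O)}.
\end{theorem}

Theorem \ref{thB} follows by Theorem \ref{criterion}. Indeed, if all sides are tangent to an inscribed circle with center $x_0$, the corresponding Rellich density is the constant $L$, so that $L^c=1$.

The set $\Q$ is unknown for a general polygon, so we work with all billiard trajectories at once. We choose $f_N$ with random signs. Trajectories are few enough for $f_N$ to have a small average along every one of them, except for short periodic ones. On the cylinders filled by the latter we return to the Helmholtz equation and separate variables, an idea used for control estimates in \cite{BZ,HHM}.

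\subsection{Preliminaries}

Billiard trajectories have unit speed and stop at vertices. A {\it diagonal} is a trajectory joining two vertices, possibly equal; the sides count as diagonals. A {\it hit} is a reflection at a point $x$ of an open side. If $\theta\in(0,\pi)$ is its angle with the side, its {\it weight} for a function $f$ is $f(x)\sin\theta$. A {\it word} is the list of the sides met by consecutive hits of a trajectory. We use three facts.
\begin{itemize}
\item[(F1)] The number of words of length at most $N$ and the number of diagonals with at most $N$ hits are $e^{o(N)}$ (Katok \cite{Katok}).
\item[(F2)] A family of $p\geq v$ real polynomials of degree at most $r$ in $v$ variables realizes at most $(Crp)^v$ sign patterns in $\{-,0,+\}^p$, where $C$ is absolute \cite{Warren,PR}.
\item[(F3)] A trajectory has at most $C(\Omega)$ hits in a time interval of length $1$. Indeed, a short piece of it meets at most two sides, which are adjacent, and a wedge of angle $\alpha$ allows at most $\pi/\alpha+1$ reflections.
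\end{itemize}

Let $S$ be the flat surface obtained by gluing two copies of $\Omega$ along their open sides. Its geodesics project onto billiard trajectories. The odd extension $u_j$ of $\phi_j/\sqrt2$ is a smooth normalized solution of $(\Delta+\lambda_j)u_j=0$ on $S$.

Let $\mu\in\Q$. Along a subsequence defining $\mu$, the $u_j$ have a semiclassical measure $\m$ at the scale $h_j=\lambda_j^{-1/2}$. It has mass at most $1$, is carried by the unit tangent bundle $T^1S$, and is invariant under the geodesic flow wherever this flow is defined \cite[Chapter 5]{Zworski}.

\begin{lemma}\label{flux}
The measure $\m$ is carried by the complete geodesics and the diagonals, and on each diagonal it is a multiple of the length measure. If $f$ is smooth and compactly supported in the open sides, there are bounded functions $F,G$ on $T^1S$, vanishing near the vertices, such that $\int f\,d\mu=\int F\,d\m$ and, along every geodesic,
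\begin{equation}\label{sumhits}
\int_{t_1}^{t_2}F\,dt=\big[G\big]_{t_1}^{t_2}+4\sum_{\text{\rm hits in }(t_1,t_2)}f(x)\sin\theta
\end{equation}
whenever $t_1,t_2$ are not hitting times.
\end{lemma}

\begin{proof}
Consider the vectors whose geodesic exists for all negative times and reaches a vertex at a time in $(i,i+1]$. For $i=0,1,\dots$ these sets are disjoint and have the same measure, so they are null. The same holds with time reversed. The first assertion follows by invariance.

We may assume that $f$ is supported in one side. Let $s$ be the arclength on it and $y$ the distance to it. Put $X=\chi(y)(yf'(s)\partial_s-f(s)\partial_y)$, where the cutoff $\chi$ has small support and equals $1$ near $0$. Then $\langle X,\nu\rangle=f$, and the symmetric part of $X'$ vanishes on $\partial\Omega$. Hence $F=2\langle X'\xi,\xi\rangle$ defines a continuous compactly supported function on $T^1S$. Dividing \eqref{rellich} by $\lambda_j$ and passing to the limit gives $\int f\,d\mu=\int F\,d\m$. Finally, $G=2\langle X,\xi\rangle$ has derivative $F$ between hits and jumps by $-4f(x)\sin\theta$ at a hit.
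\end{proof}

For a function $\Psi$ of one variable, set
\[
[\Psi]=\sup\Big\{\Big|\int_I\Psi(y)e^{i\omega y}\,dy\Big|:\ I\text{ an interval},\ \omega\in\R\Big\}.
\]
For a function on $\partial\Omega$ we take the maximum of this quantity over the sides.

\begin{lemma}\label{ode}
Let $w\geq2d>0$, let $\Psi$ be continuous and supported in $I=[d/2,w-d/2]$, and let $v''=\beta v$ on $(0,w)$ with $\beta\in\R$. Then $|\int\Psi|v|^2|\leq Cd^{-1}[\Psi]\int_0^w|v|^2$, where $C$ is absolute.
\end{lemma}

\begin{proof}
If $\beta=-\omega^2$ with $\omega\geq1/d$, write $v=c_+e^{i\omega y}+c_-e^{-i\omega y}$. The left side is at most $2[\Psi](|c_+|^2+|c_-|^2)$, while $\int_0^w|v|^2\geq(w-1/\omega)(|c_+|^2+|c_-|^2)$.

If $\beta>-d^{-2}$, Caccioppoli's inequality gives $\int_I|v'|^2\leq Cd^{-2}\int_0^w|v|^2$. The total variation and the maximum of $|v|^2$ on $I$ are then at most $Cd^{-1}\int_0^w|v|^2$, and we integrate by parts.
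\end{proof}

\subsection{Proof of Theorem \ref{polygon}}

Fix $g$ and $\eta\in(0,1/200)$. The constants $c,C$ depend only on $\Omega$. For large $N$ set
\[
\delta=e^{-\eta^3N},\qquad d=\delta^{1/5}.
\]
Powers of $N$, and all quantities $e^{o(N)}$, are $\delta^{-o(1)}$ as $N\to\infty$.

\paragraph{Step 1: removing a small part of the boundary.}
Unfolding a trajectory along a word produces an isometry of the plane, the product of the reflections in the corresponding sides. Let $\mathcal G$ be the set of these isometries for words of length at most $N$, including the identity. Let $\mathcal V$ be the set of images of the vertices under $\mathcal G$. By (F1) both sets have $\delta^{-o(1)}$ elements. The points of $\mathcal V$ are within distance $CN$ of $\Omega$.

Divide the sides into {\it cells} of length between $\delta/2$ and $\delta$. Discard a cell if it contains a point $x=x(s)$ with one of the following properties.
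\begin{itemize}
\item[(a)] The point $x$ is within distance $1/N$ of a vertex, or is hit by a diagonal having at most $N/\eta$ hits.
\item[(b)] For some $\gamma_1,\gamma_2\in\mathcal G$, the coefficient of $s^2$ in $P(s)=\det(\gamma_1x-x,\gamma_2x-x)$ has modulus at least $\delta^{3/4}/2$, and $|P(s)|\leq N^2\delta$.
\item[(c)] For some $\gamma\in\mathcal G$ and $v\in\mathcal V$, the function $R(s)=\det(\gamma x-x,v-x)$ satisfies $|R(s)|\leq N^2d$ and $|R'(s)|\geq N^{-2}$.
\end{itemize}
On each side, $P$ and $R$ are polynomials of degree at most $2$. Each instance of (b) or (c) thus defines at most two intervals, of length at most $CN\delta^{1/8}$ or $2N^4d$ respectively. By (F1), the total length of the discarded cells tends to $0$. The other cells are called {\it active}.

\paragraph{Step 2: choice of $f_N$.}
On each active cell $I$ take a smooth $\psi_I:I\to[0,1]$, compactly supported in the interior of $I$, equal to $1$ on its middle half, with $|\psi_I'|\leq C/\delta$. Let $\epsilon_I$ be independent symmetric random signs, and put
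\[
f=f_N=\sum_{I\text{ active}}\epsilon_I\,\big(\min_Ig\big)\,\psi_I .
\]
For all choices of signs, $|f_N|\leq g$ and $\liminf\int f_N^2\geq\frac12\int g^2$.

Call a hit {\it grazing} if $\sin\theta<\eta$. We consider two kinds of families of $N$ hits.
\begin{itemize}
\item {\it Type I}: $N$ consecutive hits of a trajectory, such that no active cell receives more than four non-grazing ones.
\item {\it Type II}: $N$ hits on one side, at most two in each cell, whose angles differ by at most $\delta^{1/5}$, and whose positions are the unique zeros on this side of the functions $z\mapsto\langle T^qz,\omega\rangle-\tau$, $0\leq q<N$. Here $T$ is some affine map of the plane, $\omega\in\R^2$ and $\tau\in\R$.
\end{itemize}
We claim that, with probability tending to $1$,
\begin{equation}\label{random}
\Big|\sum f(x)\sin\theta\Big|\leq3\eta N\ \text{ for every family of type I or II},
\qquad[f]\leq\delta^{1/3}.
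\end{equation}

Put on $\partial\Omega$ a grid of mesh at most $\delta^2$, with $O(\delta^{-2})$ points including the vertices. Classify the families of type I by their word, their initial direction up to $\delta$, and the position of the unfolded line relative to the $O(N\delta^{-2})$ unfolded grid points. Classify those of type II by their side and the signs of their $N$ defining functions at the grid points. These signs are those of polynomials of degree at most $N$ in the nine variables $(T,\omega,\tau)$. By (F1) and (F2) there are at most $\delta^{-20}$ classes in all. Within a class, corresponding hits are $\delta^2$-close, so the values of $f$ differ by at most $C\delta$. For type I, their angles differ by at most $\delta$.

Choose one family in each class. For type I, consider the total weight of its non-grazing hits; for type II, consider $\sum f(x)$. Each of these sums has the form $\sum\epsilon_Iw_I$ with $|w_I|\leq4$ and $\sum|w_I|\leq N$. By Hoeffding's inequality, the probability that one of them exceeds $\eta N$ in modulus is at most $2\delta^{-20}e^{-\eta^2N/8}$, which tends to $0$. Grazing hits contribute at most $\eta N$ in type I, and $\sin\theta$ is constant up to $\delta^{1/5}$ in type II. This gives the first part of \eqref{random}.

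For the second part, frequencies $|\omega|\geq\delta^{-2}$ contribute $O(\delta)$, by integration by parts. For the others we may assume, at a cost $O(\delta)$, that $\omega\in\delta\mathbb Z$ and that the interval is a union of cells. This leaves $O(\delta^{-5})$ sums $\sum\epsilon_Iw_I$ with $\sum|w_I|^2\leq C\delta$. Each exceeds $\delta^{1/3}/2$ in modulus with probability at most $4\exp(-c\delta^{-1/3})$.

We now fix signs for which \eqref{random} holds. In particular $f_N\to0$ weak-star.

\paragraph{Step 3: repeated returns force an almost closed loop.}
Take $N$ consecutive hits which are not of type I. Some active cell receives five non-grazing ones, and three of them, at points $x_0,x_1,x_2$ in this order, have indices of the same parity. Unfolding from the first gives orientation-preserving $\gamma_1,\gamma_2\in\mathcal G$ such that $x_0,\gamma_1x_1,\gamma_2x_2$ are collinear. The polynomial $P$ in (b) is thus $O(N\delta)$ at $x_0$.

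Let $\mathbf t$ be the unit tangent to the side and $A_i$ the linear part of $\gamma_i$. The coefficient of $s^2$ in $P$ is $\det(A_1\mathbf t-\mathbf t,A_2\mathbf t-\mathbf t)$. Since $\mathbf t,A_1\mathbf t,A_2\mathbf t$ lie on the unit circle, its modulus is half the product of their mutual distances. The cell is active, so one of these distances is less than $\delta^{1/4}$.

We have found a non-grazing hit at a point $x$ of an active cell, with outgoing direction $\xi$, followed after an even number $p\leq N$ of hits by a hit at $x'$, such that
\[
|x-x'|\leq\delta,\qquad x+\ell\xi=\gamma x',\qquad|\kappa|\leq2\delta^{1/4}.
\]
Here $\ell$ is the length of this loop, $\gamma\in\mathcal G$ is its unfolding isometry, and the linear part $A$ of $\gamma$ is the rotation of angle $\kappa$. By (a), $c/N\leq\ell\leq CN$. Let $E_0,\dots,E_p=\gamma E_0$ be the unfolded sides crossed by the line $x+\R\xi$, and put
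\[
H_l(z)=\langle\gamma^lz-x,\xi^\perp\rangle,\qquad l\geq0 .
\]

For $v\in\mathcal V$, the polynomial $R$ in (c) satisfies, at the point $x$,
\[
|R'|=\big|\det(A\mathbf t-\mathbf t,v-x)-\det(\gamma x-x,\mathbf t)\big|\geq\ell\eta-CN\delta^{1/4}\geq N^{-2}.
\]
Therefore $|R|>N^2d$ there. Since $R=\ell H_0(v)+O(N\delta)$, we obtain
\begin{equation}\label{clear}
|H_0(v)|\geq d\qquad\text{for all }v\in\mathcal V .
\end{equation}

For $|z-x|\leq CN$, let $\ell_z$ be the length of $\gamma z-z=(\gamma x-x)+(A-\mathrm{Id})(z-x)$ and $\alpha_z$ its oriented angle with $\xi$. Write $\alpha=\alpha_x$. Then
\[
\ell/2\leq\ell_z\leq2\ell,\qquad|\alpha|\leq CN\delta,\qquad|\alpha_z-\alpha|\leq CN^2|\kappa|.
\]
Since $\gamma^{l+1}z-\gamma^lz=A^l(\gamma z-z)$, we also have
\begin{equation}\label{drift}
H_{l+1}(z)-H_l(z)=\ell_z\sin(\alpha_z+l\kappa).
\end{equation}
If $\alpha=\kappa=0$, then $\gamma$ is a translation along $\xi$ and the trajectory is periodic. A trajectory containing such a loop is called {\it exceptional}.

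\paragraph{Step 4: averages along non-exceptional trajectories.}
Assume $(\alpha,\kappa)\neq(0,0)$. Let $k$ be the smallest integer such that
\[
k\geq N\qquad\text{and}\qquad D:=k|\alpha|+k^2|\kappa|\geq\delta^{1/2}.
\]
By minimality, $D\leq3N^2\delta^{1/4}$. For $l\leq Nk$ we have $|\alpha_z+l\kappa|\leq CN^2D/k$, so \eqref{drift} gives
\[
|H_l(z)-H_0(z)|\leq CN^4D<d .
\]
By \eqref{clear}, $H_l$ and $H_0$ have the same signs on $\mathcal V$. Hence the line $x+\R\xi$ crosses all the segments $\gamma^lE_i$. Since $\Omega$ is convex, the trajectory repeats the word of the loop $Nk$ times without meeting a vertex. Its $i$-th hit in the $l$-th repetition corresponds to the zero of $H_l$ on $E_i$.

Split these $pNk$ hits into families by fixing $i\in[0,p)$ and $l_0\in[0,k)$ and taking $l=l_0+kq$, $0\leq q<N$. We claim that each family is of type II. Its positions have the required form, with $T$ conjugate to $\gamma^k$, and its angles differ by at most $Nk|\kappa|\leq D\leq\delta^{1/5}$.

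Suppose that three of its hits, with indices $l_1<l_2<l_3$, lie in one cell. For a point $z$ in the copy of this cell in $E_i$, the numbers $|H_{l_1}(z)|,|H_{l_2}(z)|,|H_{l_3}(z)|$ are at most $\delta$. Sum \eqref{drift} over the integers of $[l_1,l_2)$ and of $[l_2,l_3)$, and let $m_1,m_2$ be the midpoints of these two sets. Each sum has at least $k$ terms. All the angles are small, so the mean of the sines is $\sin(\alpha_z+m_r\kappa)$ times a factor in $[1/2,1]$. It follows that
\[
|\alpha_z+m_r\kappa|\leq CN\delta/k,\qquad r=1,2 .
\]
As $m_2-m_1\geq k$, we get $k^2|\kappa|\leq CN\delta$. As $m_1\leq Nk$, we then get $k|\alpha_z|\leq CN^2\delta$, and so $k|\alpha|\leq CN^3\delta$. This contradicts $D\geq\delta^{1/2}$ and proves the claim.

We can now cut a non-exceptional trajectory into consecutive blocks. If the next $N$ hits are of type I, they form a block. Otherwise the block consists of the fewer than $N$ hits preceding the loop of Step 3, followed by the $pNk\geq N^2$ hits above. By \eqref{random}, the mean weight in each block is at most $4\eta$ in modulus. On a diagonal, the process stops with fewer than $N$ hits left. A diagonal with more than $N/\eta$ hits thus has mean weight at most $5\eta$ in modulus, and on the other diagonals all weights vanish by (a).

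Use \eqref{sumhits} and (F3), together with Birkhoff's ergodic theorem on the set of complete geodesics. For every invariant measure $\m'$ with $0\leq\m'\leq\m$ that gives no mass to the exceptional trajectories, we find
\begin{equation}\label{regular}
\Big|\int F\,d\m'\Big|\leq C\eta .
\end{equation}

\paragraph{Step 5: the exceptional trajectories.}
An exceptional trajectory lifts to a closed geodesic of $S$ with at most $N$ hits per period. It belongs to a maximal family of parallel oriented closed geodesics, given by a locally isometric immersion in $S$ of a cylinder
\[
Z=(\R/\ell\mathbb Z)_t\times(0,w)_y,
\]
where now $\ell\geq c/N$ is the primitive period. By \eqref{clear}, the height of the trajectory lies in $[d,w-d]$. By (F1), only $\delta^{-o(1)}$ cylinders arise in this way. Their vectors $\partial_t$ form pairwise disjoint invariant subsets of $T^1S$. On each of them, $\m$ has the form $dt\otimes\rho(dy)$.

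Let $\chi(y)$ be a smooth unimodal cutoff, equal to $1$ on $[d,w-d]$ and supported in $[d/2,w-d/2]$. Subtracting from $\m$ the measures $\chi\,dt\otimes\rho$, one for each cylinder, leaves a measure $\m'$ to which \eqref{regular} applies. By \eqref{sumhits}, the part subtracted on $Z$ contributes $\ell\int\Psi\,d\rho$ to $\int F\,d\m$, where
\[
\Psi(y)=4\chi(y)\sum_if(x_i(y))\sin\theta_i
\]
and the sum runs over the hits of one period. Each $x_i$ is affine in $y$, with speed $1/\sin\theta_i$, and $\chi$ is an average of indicator functions of intervals. Hence $[\Psi]\leq4N\delta^{1/3}$.

Pull $u_j$ back to $Z$ and expand it as $\ell^{-1/2}\sum_rv_{j,r}(y)e^{2\pi irt/\ell}$. Each $v_{j,r}$ solves an equation $v''=\beta v$. The immersion is injective between two consecutive hits, so $\sum_r\int_0^w|v_{j,r}|^2\leq N$. For $\psi\in\mathcal C_c^\infty(\R;[0,1])$, Lemma \ref{ode} gives
\[
\Big|\int_{T^1Z}\Psi(y)\psi(\xi_t)\,d\m\Big|
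=\lim_j\Big|\sum_r\psi\Big(\frac{2\pi rh_j}{\ell}\Big)\int\Psi|v_{j,r}|^2\,dy\Big|
\leq\frac{CN^2\delta^{1/3}}{d},
\]
where $\m$ has been pulled back to $T^1Z$. Letting $\psi$ decrease to $\mathbf 1_{\{1\}}$ yields $|\ell\int\Psi\,d\rho|\leq CN^2\delta^{2/15}$. Summing over the cylinders, we conclude that
\[
\sup_{\mu\in\Q}\Big|\int f_N\,d\mu\Big|\leq C\eta+\delta^{2/15-o(1)} .
\]
Since $\eta$ is arbitrarily small, (O) holds. \qed

\section{Construction of a domain with a gap}\label{sec:gap}

\subsection{Eigenfunctions with a prescribed trace}

Say that a planar domain is {\it flat over} a bounded interval $I$, with height $H$, if it contains a rectangle $\tilde I\times(y_0,y_0+H)$ whose horizontal sides lie in its boundary, where $\tilde I$ is an open interval containing $\overline I$. A {\it profile} on the open interval $I$ is a smooth function $f$ which is positive exactly on $I$, equals $1$ on a concentric interval $I'$, is symmetric and nonincreasing away from the center, and equals $e^{-1/\varrho}$ near the endpoints. Here $\varrho(x)=\operatorname{dist}(x,\R\setminus I)$.

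\begin{proposition}\label{local}
Let $\Omega\subset\R^2$ be a smooth bounded domain, flat over $I$ with height $H$, and let $f$ be a profile on $I$. There are domains $\Omega^k$ tending to $\Omega$ in the $\mathcal C^\infty$ topology with the following properties.
\begin{itemize}
\item The two boundary segments over $I'$ are unchanged. Apart from the two arcs over $I$, $\partial\Omega^k$ is a parallel curve of $\partial\Omega$.
\item The domain $\Omega^k$ has a simple eigenvalue $\lambda$ whose normalized eigenfunction $u$ satisfies $\|\lambda^{-1}(\partial_\nu u)^2-e\|_{L^1(\partial\Omega^k)}\to0$, where $e=2f(x)^2/(H\|f\|_{L^2}^2)$ on the two arcs over $I$ and $e=0$ elsewhere.
\end{itemize}
\end{proposition}

To pass from quasimodes to eigenfunctions we vary the domain, following Hassell \cite{Hassell}. Li and Zworski \cite{LZ} recently applied his argument in shrinking spectral windows, as we do, and obtained eigenfunctions concentrating in the rectangular part of a stretched stadium. They do not determine the profile of these eigenfunctions. We need the profile, because we must test against arbitrary measurable functions.

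\subsection{Proof of Theorem \ref{thC}}

Let $A$ be large. Start from a smooth convex domain of perimeter less than $2A+10$ whose boundary contains $[-1,A+1]\times\{0,1\}$.

For $m\geq1$, choose a finite family $\mathcal I_m$ of open subintervals $I$ of $(0,A)$, with disjoint closures and lengths at most $2^{-m}$. Give each of them a profile with $|I'|\geq(1-2^{-m})|I|$. We require the closure of each interval of $\mathcal I_{m+1}$ to lie in the interior of some $I'$, $I\in\mathcal I_m$. If little enough length is lost at each stage, the set $K=\bigcap_m\bigcup_{I\in\mathcal I_m}I$ has measure $|K|\geq A-1$.

List all these intervals, generation by generation, and apply Proposition \ref{local} to them in turn. By its first item, the current domain is always flat over the next interval. A simple eigenvalue stays simple under a small smooth deformation, and the Neumann trace of its eigenfunction varies continuously in $L^2$. We may therefore take each deformation so small that the domains converge in $\mathcal C^\infty$ to a smooth simply connected domain $\Omega$ with the following properties.
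\begin{itemize}
\item Its perimeter is less than $2A+10$, and its boundary over $[0,A]$ consists of two graphs.
\item For each $I\in\mathcal I_m$ there are $c_I\in[1,3]$ and a simple eigenvalue $\lambda_j$ such that $e_j\sigma$ is within $C2^{-m}$, in total variation, of the measure equal to $c_I|I|^{-1}\mathbf 1_I(x)\,dx$ on each graph.
\end{itemize}
By simplicity, these $e_j$ occur in every eigenbasis.

Let $b$ be bang-bang, and let $b_\pm(x)$ be its values on the two graphs. For all $I\in\mathcal I_m$,
\[
J(b)\leq\frac{c_I}{|I|}\int_I(b_++b_-)\,dx+C2^{-m}.
\]
Suppose that $J(b)>0$. Lebesgue's differentiation theorem gives $b_++b_->0$, and hence $b_+=b_-=1$, a.e.\ on $K$. The mean $L$ of $b$ then satisfies
\[
\frac{1+L}2\geq\frac{2(A-1)}{2A+10},
\]
so that $L>1-\eps$ if $A$ is large. Thus $\Vbb(L)\leq0$ for $L\leq1-\eps$. On the other hand, the constant density $L>0$ gives $V(L)\geq2L/R(\Omega)$. \qed

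\subsection{Proof of Proposition \ref{local}}

By translation and scaling, $I$ is centered at $0$, $y_0=0$ and $H=\pi$. Let $k$ be a large integer, and put $r(x)=(\log k)^2\varrho(x)$. We write $O^*(k^{-s})$ for a quantity bounded by $k^{-s}(\log k)^C$ for some $C$. On $\{r\geq1\}$ we have $f^{(i)}/f=O^*(1)$ for every $i$. All cutoffs below are fixed smooth $[0,1]$-valued functions of $r$, so their derivatives are $O^*(1)$. On the rest of the domain, outside the part between the two arcs over $I$, we set $r=0$. Unmarked norms are $L^2$ norms.

\paragraph{Step 1: a quasimode and its nodal line.}
Define $a_0=f(x)$ and $a_{l+1}(x,y)=\frac i2\int_0^y\Delta a_l(x,y')\,dy'$, and let
\[
U=\operatorname{Im}\Big(e^{iky}\sum_{l=0}^8k^{-l}a_l\Big).
\]
Then $(\Delta+k^2)U=k^{-8}\operatorname{Im}(e^{iky}\Delta a_8)$ and $U(x,0)=0$. For $r\geq1$ and bounded $y$, the sum equals $f\,(1+B)$, where $B=iyf''/(2kf)+O^*(k^{-2})$, with the same remainder bound for all derivatives. The equation $kw+\arg(1+B(x,w))=k\pi$ therefore defines a nodal line $y=w(x)$ of $U$, and
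\begin{equation}\label{nodal}
w=\pi-\frac{\pi f''}{2k^2f}+O^*(k^{-3}),
\end{equation}
again with all derivatives. Over $I'$ we have $B=0$ and $w=\pi$. With a cutoff, modify $w$ on $\{r\leq2\}$ so that $w=\pi$ on $\{r\leq1\}$.

Let $\zeta=1$ on $\{r\leq5\}$ and $\zeta=0$ on $\{r\geq6\}$. For $0\leq t\leq k^{-4}$, let $\Omega_t$ be bounded by the arcs $y=-t\zeta$ and $y=w+t\zeta$ over $I$, and elsewhere by the outer parallel curve of $\partial\Omega$ at distance $t$. These domains increase with $t$, with normal velocity at least $\zeta/2$. They tend to $\Omega$ in $\mathcal C^\infty$ as $k\to\infty$, and they satisfy the first item of the proposition.

Let $\chi=0$ on $\{r\leq6\}$ and $\chi=1$ on $\{r\geq7\}$, and put $q=\chi U/\|\chi U\|$. Then $q\in H^2\cap H_0^1(\Omega_t)$ for every $t$. Since $f\leq e^{-(\log k)^2/7}$ on $\{r\leq7\}$, we have $\|(\Delta+k^2)q\|=O(k^{-8})$. Every $\Omega_t$ thus has an eigenvalue in the window $\mathcal W=[k^2-k^{-7},k^2+k^{-7}]$.

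\paragraph{Step 2: choice of $t$.}
The eigenvalues $\lambda_j(t)$ are Lipschitz and nonincreasing. By comparison with a fixed larger domain, only $O(k^2)$ of them ever enter $\mathcal W$. Hence
\[
\sum_j\int_0^{k^{-4}}\mathbf 1_{\mathcal W}(\lambda_j(t))\,|\lambda_j'(t)|\,dt=O(k^{-5}).
\]
We can therefore fix $t\in(0,k^{-4})$ at which all $\lambda_j$ are differentiable and those lying in $\mathcal W$ satisfy $|\lambda_j'(t)|\leq1$. Set $\Omega^k=\Omega_t$, and let $\lambda\in\mathcal W$ be one of its eigenvalues.

By Hadamard's formula \cite[Section 2.5]{Henrot}, the derivatives of the $\lambda_j$ equal to $\lambda$ are the eigenvalues of the quadratic form $u\mapsto-\int V_\nu(\partial_\nu u)^2d\sigma$ on the eigenspace, $V_\nu$ being the normal velocity. Thus {\it every} real normalized $u$ in this eigenspace satisfies
\begin{equation}\label{slow}
\int_{\partial\Omega^k}\zeta\,(\partial_\nu u)^2\,d\sigma\leq2 .
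\end{equation}

\paragraph{Step 3: localization.}
Apply \eqref{rellich} with $X=x\partial_x$. It gives $2\|u_x\|^2=\int x\nu_x(\partial_\nu u)^2d\sigma$. On the arcs over $I$ we have $\nu_x=O^*(k^{-2})$, while $\int(\partial_\nu u)^2d\sigma=O(k^2)$. Elsewhere we use \eqref{slow}. Hence
\begin{equation}\label{ux}
\|u_x\|=O^*(1).
\end{equation}
Let $\zeta_1=1$ on $\{r\leq4\}$ and $\zeta_1=0$ on $\{r\geq5\}$. Then
\[
\int\zeta_1(\lambda u^2-|\nabla u|^2)=\int\zeta_1'uu_x=O^*(1).
\]
Apply \eqref{rellich} with $X=\zeta_1y\partial_y$. By \eqref{slow} and \eqref{ux},
\[
\int\zeta_1u_y^2=-\int\zeta_1'\,y\,u_xu_y+O^*(1)=O^*(k).
\]
The last two displays and \eqref{ux} give
\begin{equation}\label{outside}
\int\zeta_1u^2=O^*(k^{-1}).
\end{equation}

\paragraph{Step 4: identification of $u$.}
On $\{r>2\}$, write $y=-t\zeta+(1+\beta(x))z$ with $0<z<\pi$, and set $\tilde u(x,z)=(1+\beta)^{1/2}u(x,y)$. By \eqref{nodal}, $\beta=-f''/(2k^2f)+O^*(k^{-3})$. This change of unknown is unitary. It turns $\partial_x$ into $\partial_x+p_1\partial_z+p_0$ with $p_0,p_1=O^*(k^{-2})$. Thus $\|\tilde u_z\|=O(k)$, $\|\tilde u_x\|=O^*(1)$, and
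\begin{equation}\label{weak}
\iint\big(\tilde u_x\varphi_x+(1+\beta)^{-2}\tilde u_z\varphi_z-\lambda\tilde u\varphi\big)\,dx\,dz=O^*(k^{-1})
\end{equation}
for every $\varphi\in H^1_0$ such that $\|\varphi\|+\|\varphi_x\|+k^{-1}\|\varphi_z\|=O^*(1)$.

Expand $\tilde u=\sum_{l\geq1}v_l(x)s_l(z)$, where $s_l=\sqrt{2/\pi}\sin lz$. Let $\chi_1=0$ on $\{r\leq2\}$ and $\chi_1=1$ on $\{r\geq3\}$. For $l\neq k$, the quantity $(1+\beta)^{-2}l^2-\lambda$ has the sign of $l-k$ and modulus at least $k$. The choice $\varphi=\chi_1^2\sum_{l\neq k}\operatorname{sgn}(l-k)v_ls_l$ in \eqref{weak} therefore yields
\begin{equation}\label{others}
\sum_{l\neq k}\|\chi_1v_l\|^2=O^*(k^{-1}).
\end{equation}
For $l=k$, the same quantity equals $f''/f+O^*(k^{-1})$. Take $\varphi=\chi_1^2v_ks_k$ and write $\chi_1v_k=fY$. An integration by parts, \eqref{weak} and \eqref{outside} give
\[
\int f^2Y'^2=\int\Big(\big((fY)'\big)^2+\frac{f''}f(fY)^2\Big)
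=\int\chi_1'^2v_k^2+O^*(k^{-1})=O^*(k^{-1}).
\]
Since $f$ is nonincreasing in $|x|$,
\[
f(x)\,|Y(x)-Y(0)|\leq\int_If|Y'|=O^*(k^{-1/2}).
\]
Together with \eqref{outside} and \eqref{others}, this shows that $u$ is within $o(1)$ of a multiple of $f(x)\sin ky$. So is $q$. After a change of sign, $\|u-q\|=o(1)$. This applies to every normalized element of the eigenspace, so none of them is orthogonal to $q$. Hence $\lambda$ is simple.

\paragraph{Step 5: the trace.}
We have $\|(\Delta+\lambda)(u-q)\|=O(k^{-7})$, and hence $\|\nabla(u-q)\|=o(k)$. Apply \eqref{rellich} to $u-q$, with a fixed field $X$ transverse to $\partial\Omega$. It gives $\|\partial_\nu(u-q)\|_{L^2(\partial\Omega^k)}=o(k)$. Finally, $k^{-1}|\partial_\nu q|=\sqrt{2/\pi}\,f/\|f\|+o(1)$ uniformly on the two arcs over $I$, and $\partial_\nu q=0$ elsewhere. \qed

\section{Conclusion and further comments}\label{sec:concl}

\subsection{A consequence for internal observation}

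The model for the problems of \cite{PTZ} is the optimal location of an internal sensor, studied in \cite{PTZ16}. There the equality below is proved under quantum unique ergodicity together with a uniform $L^p$ bound, and in some separable geometries. In Euclidean domains no assumption is needed, in contrast with Theorem \ref{thC}.

\begin{theorem}\label{internal}
For every nonempty bounded open set $\Omega\subset\R^n$, every Dirichlet eigenbasis and every $L\in(0,1)$,
\[
\sup_{\omega\subset\Omega,\ |\omega|=L|\Omega|}\ \inf_{j\geq1}\int_\omega\phi_j^2\,dx=L .
\]
\end{theorem}

\begin{proof}
The heat kernel bound $\sum_je^{-t\lambda_j}\phi_j(x)^2\leq(4\pi t)^{-n/2}$ and Weyl's law $\sum_je^{-t\lambda_j}\sim|\Omega|(4\pi t)^{-n/2}$ show that the supremum is at most $L$.

For the converse, we check (O) on the compact space $\overline\Omega$, with $\sigma=\mathbf 1_\Omega\,dx$ and $e_j=\phi_j^2$. Choose $g_1\in\mathcal C_c^\infty(\Omega)$ with $0\leq g_1\leq g$ and $\int g_1^2\geq\frac12\int g^2$, and put $f_N=g_1\cos(N|x|^2)$. In $\Omega$, each $\mu\in\Q$ is the projection of a semiclassical measure $\m$ on $\Omega\times\mathbb S^{n-1}$, of mass at most $1$, with $\langle\xi,\nabla_x\rangle\m=0$. For $0<\tau<\operatorname{dist}(\operatorname{supp}g_1,\partial\Omega)$, van der Corput's lemma gives
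\[
\int f_N\,d\mu=\int\frac1\tau\int_0^\tau f_N(x+t\xi)\,dt\,d\m=O(N^{-1/2}),
\]
uniformly in $\mu$. Now apply Theorem \ref{criterion}(i) to a constant slightly smaller than $2L-1$, and enlarge $\{b=1\}$ to a set of measure $L|\Omega|$.
\end{proof}

\subsection{Final comments and perspectives}

We leave the following questions open.
\begin{itemize}
\item {\bf Polygons with $|L|>L^c$.} Theorems \ref{criterion} and \ref{polygon} show that bang-bang densities do as well as continuous ones, for every $L$. When $|L|>L^c$ we obtain $\Vbb(L)=V(L)$ only under an extra assumption such as (UI), because an optimal density may be very irregular.
\item {\bf Convex or analytic domains.} The domain of Theorem \ref{thC} is built from infinitely many small bumps on flat sides. We do not know whether a convex domain, or one with analytic boundary, can have a gap.
\item {\bf Polytopes.} The proof of Theorem \ref{polygon} uses that the diagonals are countable. In higher dimensions, trajectories joining faces of codimension two form continuous families, and a further argument is needed.
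\end{itemize}

\appendix

\section{Proof of Proposition \ref{separated}}\label{app}

\paragraph{Disks, sectors and ellipses.}
We check (O) and (UI). Up to finitely many points, the boundary is a finite union $U$ of open arcs of two kinds.

The first kind consists of the circle and of the circular side of the sector. There $e_j=c_j\sin^2(\omega_js+\beta_j)$, with $s$ the arclength and $(c_j)$ bounded.

On an arc of the second kind, in a suitable smooth parameter $s$,
\[
e_j=p(s)v_j(s)^2,\qquad\lambda_j^{-1}v_j''=(W(s)-E_j)v_j,
\]
where $p>0$ and $W$ are smooth, $W'\neq0$, and $(E_j)$ is bounded. On a radial side of the sector, $s$ is the logarithm of the radius and $W=-e^{2s}$; this is Bessel's equation. On a quarter of an ellipse with foci $(\pm c,0)$, $s$ is the angular elliptic coordinate and $W=c^2\cos^2s$; this is Mathieu's equation.

On such an arc $(v_j)$ is bounded in $L^2_{\rm loc}$. Extract a subsequence along which $E_j\to E$ and $(v_j)$ has a semiclassical measure. This measure is carried by the curve $\xi^2=E-W(s)$ and is invariant under the nonvanishing field $2\xi\partial_s-W'\partial_\xi$. Hence $v_j^2\,ds$ tends vaguely to $c_0(E-W)^{-1/2}\mathbf 1_{\{W<E\}}\,ds$ for some $c_0\geq0$. Let $K$ be a compact subarc. If this density is not zero on $K$, the mass bound on a slightly larger subarc bounds $c_0$. The limit densities thus form a relatively compact subset of $L^1(K)$.

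On a compact subinterval of $\{W<E\}$, the energy $\lambda_j^{-1}v_j'^2+(E_j-W)v_j^2$ has bounded integral and bounded logarithmic derivative, so $(v_j)$ is uniformly bounded there. The subinterval can be chosen so that the rest of $K$ has arbitrarily small limit mass. Every subsequence of $(e_j)$ therefore has a subsequence which is uniformly integrable on $K$. This proves (UI).

Take a smooth $g_1$, compactly supported in $U$, with $0\leq g_1\leq g$ and $\int g_1^2\geq\frac12\int g^2$. Put $f_N=g_1\cos(Ns^2)$ on each arc. Then $f_N\to0$ weak-star and $\int f_N^2\to\frac12\int g_1^2$. On arcs of the first kind, van der Corput's lemma gives $\int f_Ne_j=O(N^{-1/2})$ uniformly in $j$. On arcs of the second kind, compactness in $L^1$ gives $\int f_N\,d\mu\to0$ uniformly on $\Q$. So (O) holds, and Theorem \ref{criterion}(iii) applies.

\paragraph{Domains of revolution.}
The functions $e_j$ are either invariant or come in pairs $G\cos^2l\vartheta$, $G\sin^2l\vartheta$ with $G$ invariant. Averaging a density over the rotations thus does not decrease $J$, and some optimal density is invariant.

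Let $a$ be any invariant density. Approximate it uniformly within $\eps$ by an invariant density with finitely many values. For each value $c$, Theorem \ref{criterion}(i) in the disk provides a function $b_c(\vartheta)\in\{-1,1\}$ such that
\[
\Big|\int_0^{2\pi}(b_c-c)\,h\,d\vartheta\Big|\leq\eps
\qquad\text{for }h=1,\ \cos^2l\vartheta,\ \sin^2l\vartheta,\quad l\geq1 .
\]
Let $b=b_c$ on each circle where the approximation equals $c$. By Fubini's theorem, $|\int(b-a)e_j\,d\sigma|\leq C\eps$ for all $j\geq0$. The conclusion of Theorem \ref{criterion}(i) thus holds for all invariant densities, and the proof of \eqref{lower} gives $\Vbb(L)\geq V(L)$. \qed

\begin{thebibliography}{99}

\bibitem{BZ} N.~Burq and M.~Zworski, Bouncing ball modes and quantum chaos, {\it SIAM Rev.} 47 (2005), 43--49.

\bibitem{Hassell} A.~Hassell, Ergodic billiards that are not quantum unique ergodic, with an appendix by the author and L.~Hillairet, {\it Ann. of Math.} 171 (2010), 605--618.

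\bibitem{HHM} A.~Hassell, L.~Hillairet and J.~Marzuola, Eigenfunction concentration for polygonal billiards, {\it Comm. Partial Differential Equations} 34 (2009), 475--485.

\bibitem{Henrot} A.~Henrot, {\it Extremum problems for eigenvalues of elliptic operators}, Birkh\"auser, 2006.

\bibitem{KS} V.~M.~Kadets and G.~Schechtman, The Lyapunov theorem for $\ell_p$-valued measures, {\it St. Petersburg Math. J.} 4 (1993), 961--966.

\bibitem{Katok} A.~Katok, The growth rate for the number of singular and periodic orbits for a polygonal billiard, {\it Comm. Math. Phys.} 111 (1987), 151--160.

\bibitem{KMMMP} I.~Krasikova, M.~Mart\'in, J.~Mer\'i, V.~Mykhaylyuk and M.~Popov, On order structure and operators in $L_\infty(\mu)$, {\it Cent. Eur. J. Math.} 7 (2009), 683--693.

\bibitem{LZ} Z.~Li and M.~Zworski, Bouncing-ball modes in ergodic billiards, arXiv:2609.36501 (2026).

\bibitem{PR} R.~Pollack and M.-F.~Roy, On the number of cells defined by a set of polynomials, {\it C. R. Acad. Sci. Paris S\'er. I} 316 (1993), 573--577.

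\bibitem{PTZ16} Y.~Privat, E.~Tr\'elat and E.~Zuazua, Optimal observability of the multi-dimensional wave and Schr\"odinger equations in quantum ergodic domains, {\it J. Eur. Math. Soc.} 18 (2016), 1043--1111.

\bibitem{PTZ} Y.~Privat, E.~Tr\'elat and E.~Zuazua, Spectral shape optimization for the Neumann traces of the Dirichlet-Laplacian eigenfunctions, {\it Calc. Var. Partial Differential Equations} 58 (2019). Statements are numbered as in arXiv:1809.05316.

\bibitem{Warren} H.~E.~Warren, Lower bounds for approximation by nonlinear manifolds, {\it Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\bibitem{Zworski} M.~Zworski, {\it Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
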